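\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setting}[thm]{Setting}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fka}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\OCM}{\Omega\mathrm{CM}}

\begin{document}

\title{Almost Gorenstein idealizations and $\Z_2$--graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goto, Matsuoka, and Phuong proved that a one-dimensional Cohen--Macaulay local ring $(R,\m)$ is almost Gorenstein exactly when $R\ltimes\m$ is. Their theorem is extended to a characterization of the almost Gorenstein $\Z_2$--graded rings $R\oplus M$ of dimension one, for an arbitrary module $M$ and an arbitrary multiplication $M\times M\to\m$. This yields a criterion for $R\ltimes M$ to be almost Gorenstein in every positive dimension, including the open case of non-faithful modules. The syzygy modules with almost Gorenstein idealization are determined, and a question of Goto and Kumashiro is answered.
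\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

The subject of this paper is the almost Gorenstein property of idealizations and, more generally, of $\Z_2$--graded rings. Almost Gorenstein rings go back to V. Barucci and R. Fr\"oberg \cite{BF}. The notion was extended to all one-dimensional Cohen--Macaulay local rings by S. Goto, N. Matsuoka, and T. T. Phuong \cite{GMP}, and to higher dimension by Goto, R. Takahashi, and N. Taniguchi \cite{GTT}.

We first recall the definitions. Let $(R,\m)$ be a Cohen--Macaulay local ring of dimension $d\ge1$ with canonical module $K$. When $d=1$, the ring $R$ is \emph{almost Gorenstein} if it has a proper ideal $I\cong K$ whose first Hilbert coefficient is at most the Cohen--Macaulay type of $R$ (\cite[Definition 3.1]{GMP}). When $R/\m$ is infinite and $d$ is arbitrary, $R$ is almost Gorenstein if there is an exact sequence
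$$0\to R\to K\to C\to0$$
in which $C$ is zero or an \emph{Ulrich module}, that is, a Cohen--Macaulay module whose multiplicity equals its minimal number of generators. The two definitions agree where both apply (\cite[Proposition 3.4]{GTT}).

Our starting point is \cite[Theorem 6.5]{GMP}: if $d=1$, then $R\ltimes\m$ is almost Gorenstein if and only if so is $R$. It has been developed in two directions.

The first direction changes the module. Faithful modules are treated in \cite[Theorem 6.3]{GMP} and \cite[Section 6]{GTT}, and in \cite[Theorem 1.4]{GTT} the ideal $\m$ is replaced by a prime ideal $\p$ such that $R/\p$ is regular of dimension $d-1$. Goto and S. Kumashiro \cite{GK} pointed out that the non-faithful case was open. They settled it for ideals $I$ of a Gorenstein ring $R$ such that $R/I$ is Cohen--Macaulay of dimension $d$, and they asked what happens when $R/I$ has dimension $d$ and depth $d-1$.

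The second direction changes the multiplication. Barucci, M. D'Anna, and F. Strazzanti \cite{BDS} showed that certain quadratic quotients of the Rees algebra of a regular ideal $I$ behave like $R\ltimes I$. Recently R. Isobe and Kumashiro \cite{IK} determined, for $d=1$, which $\Z_2$--graded multiplications on $R\oplus\m$ give almost Gorenstein rings.

We shall allow both the module and the multiplication to be arbitrary. Write $X^\vee=\Hom_R(X,K)$ and, if $d=1$, put $B=\m:\m$. It is convenient to count the zero ring as almost Gorenstein. After the preliminaries of Section 2, we prove our main result in Section 3.

\begin{thm*}[Theorem \ref{main}]
Let $d=1$ and let $A=R\oplus M$ be a commutative $\Z_2$--graded ring, where $M$ is a maximal Cohen--Macaulay $R$--module with $MM\subseteq\m$. Assume that $R$ is Henselian or that the ideal $MM$ is nilpotent. Then $A$ is almost Gorenstein if and only if there is an idempotent $\eps\in B$ with $\eps M\subseteq M$ such that $U=\eps M$ and $V=(1-\eps)M$ satisfy the two conditions below.
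\begin{enumerate}[{\rm (a)}]
\item $U\cong D^\vee$ for a ring $D$ between $\eps R$ and $\eps B$, and for all $x\in U$ and $h\in\m^\vee$ the map $y\mapsto h(xy)$ belongs to $\m U^\vee$.
\item $(1-\eps)R$ is almost Gorenstein, $BV=V$, and $\m$ kills the cokernel of the map $V\to\Hom_R(V,\m)$ given by the multiplication of $A$.
\end{enumerate}
\end{thm*}

\noindent
The Henselian assumption costs nothing, since the almost Gorenstein property is not affected by completion. The theorem contains that of \cite{IK} (Remark \ref{IKrem}). Its two conditions have a precursor in the theory of numerical semigroups, where almost symmetric doubles of odd and of even type are described separately (\cite{DS1, St}). For rings the two types can occur together, and $\eps$ separates them.

In Section 4 we take $MM=(0)$. We find that the non-zero modules $M$ with $R\ltimes M$ almost Gorenstein correspond bijectively, up to isomorphism, to the pairs $(\eps,D)$ as above with $\eps\ne0$ and $(1-\eps)R$ almost Gorenstein (Theorem \ref{ideal1}). In particular, non-faithful modules occur only over fiber products.

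In Section 5 we carry the criterion to arbitrary dimension (Theorem \ref{ideald}). For a general module it is stated modulo a subsystem of parameters, and Example \ref{path} shows that the obvious formulation by fiber products is false. For syzygy modules we can dispense with the parameters. Let $\OCM(R)$ be the class of modules $M$ admitting an exact sequence $0\to M\to R^n\to X\to0$ with $X$ maximal Cohen--Macaulay.

\begin{thm*}[Theorem \ref{syzd}]
Assume that $R/\m$ is infinite and let $(0)\ne M\in\OCM(R)$. Then $R\ltimes M$ is almost Gorenstein if and only if $R$ is almost Gorenstein and one of the following holds.
\begin{enumerate}[{\rm (i)}]
\item $R$ is Gorenstein and $M\cong R$.
\item $M\cong\p$, where $R/\p$ is a regular local ring of dimension $d-1$.
\item $M\cong I$, where $R/I$ is a Cohen--Macaulay ring of dimension $d$ and $I^\vee/If$ is an Ulrich module of dimension $d-1$ for some $f\in I^\vee$.
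\end{enumerate}
\end{thm*}

\noindent
If $d=1$, every reflexive module lies in $\OCM(R)$, and (ii) and (iii) describe the direct summands of $\m$ (Theorem \ref{syz1}). The choice $M=\m$ then gives \cite[Theorem 6.5]{GMP}, while $M=\m:\m$ gives the criterion \cite[Theorem 5.1]{GMP} for $\m:\m$ to be Gorenstein. If $R$ is Gorenstein, the theorem covers all maximal Cohen--Macaulay modules and answers the question of \cite{GK} (Corollary \ref{gor}).

From now on $(R,\m)$ is a Cohen--Macaulay local ring of dimension $d\ge1$ with canonical module $K$. We abbreviate ``maximal Cohen--Macaulay'' to MCM. Such modules are finitely generated and may be zero. Canonical duality (\cite[Section 3.3]{BH}) is used without comment. We write $\ell(*)$ for the length, and $v(R)$ and $e(R)$ for the embedding dimension and the multiplicity of $R$. For an idempotent $\eps$ we put $\eps'=1-\eps$.

\section{The canonical dual of the maximal ideal}

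This section collects what we need about rings of dimension one. Assume $d=1$, let $Q$ be the total quotient ring of $R$, and put $B=\m:\m\subseteq Q$. The residue class field is arbitrary.

We regard an MCM module $X$ as a submodule of $QX=Q\otimes_RX$. Homomorphisms of MCM modules extend uniquely to $Q$--linear maps, and $QX^\vee=\Hom_Q(QX,QK)$. The modules $X$ and $X^\vee$ have the same length at each minimal prime. Since $X^{\vee\vee}=X$, for $b\in Q$ we have
$$bX\subseteq X\quad\text{if and only if}\quad bX^\vee\subseteq X^\vee.$$
Restriction of maps gives $K\subseteq\m^\vee\subseteq QK$ with $\ell(\m^\vee/K)=1$. Under this identification $h(a)=ah$ for $h\in\m^\vee$ and $a\in\m$.

The next criterion is essentially known; see \cite{Ko}, \cite{DS2}, and \cite[Section 2]{IK}. We prove it in the form we shall use.

\begin{lem}\label{crit}
The following are equivalent.
\begin{enumerate}[{\rm (1)}]
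\item $R$ is almost Gorenstein.
\item $\m^\vee\cong B$.
\item $\m\cdot\m^\vee=\m h$ for some $h\in\m^\vee$.
\end{enumerate}
An element $h$ satisfies {\rm (3)} if and only if it is a $B$--basis of $\m^\vee$.
\end{lem}

\begin{proof}
A $B$--basis satisfies (3), because $\m B=\m$. Conversely, let $h$ satisfy (3). Then $Qh=QK$, so that $\Ann_Qh=(0)$ and $\m^\vee=Xh$ for some $R$--submodule $X$ of $Q$. We have $X\subseteq B$ because $\m X=\m$, and $X\supseteq B$ because $\m^\vee$ is a $B$--module. This proves (2) $\Leftrightarrow$ (3) and the last assertion.

To prove (1) $\Leftrightarrow$ (2), we may assume by \cite[Propositions 2.12 (3) and 3.3]{GMP} that $R/\m$ is infinite. We may also assume that $R$ is not a discrete valuation ring, so that $R\subsetneq R:\m=B$ (\cite[Lemma 3.15]{GMP}). By \cite[Corollary 2.9 and Theorem 3.11]{GMP}, condition (1) means that $K$ can be realized as a fractional ideal between $R$ and its integral closure, with $\m K=\m$. In that case
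$$\m^\vee=K:\m=K:\m K=R:\m=B.$$
Conversely, identify $\m^\vee$ with $B$. Since $K:K=R\ne B$ and $\ell(B/K)=1$, we get $KB=B$. As $B$ is semilocal and $R/\m$ is infinite, $K$ contains a unit $u$ of $B$. Then $R\subseteq u^{-1}K\subseteq B$ and $\m u^{-1}K=\m$, whence (1).
\end{proof}

Because $B=\Hom_R(\m,\m)$, the direct summands of $\m$ are the ideals $\eps\m$ with $\eps\in B$ an idempotent. Let $\eps\ne0$. Then $\eps R\cong R/\eps'\m$ is a one-dimensional Cohen--Macaulay local ring. Its maximal ideal $\eps\m$ has endomorphism ring $\eps B$ and canonical dual $(\eps\m)^\vee=\eps\m^\vee$. If moreover $\eps\ne1$, then $R$ is the fiber product of $\eps R$ and $\eps'R$ over $R/\m$. Thus Lemma \ref{crit} gives the following, whose second assertion is due to N. Endo, Goto, and Isobe \cite{EGI}.

\begin{cor}\label{fiber}
Let $\eps\in B$ be an idempotent. Then $\eps R$ is almost Gorenstein if and only if $\eps\m^\vee\cong\eps B$. Hence $R$ is almost Gorenstein if and only if both $\eps R$ and $\eps'R$ are.
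\end{cor}

\section{Almost Gorenstein $\Z_2$--graded rings}

The aim of this section is to prove the main theorem. We keep the notation of Section 2 and work in the following situation.

\begin{setting}\label{set}
Let $d=1$ and let $A=R\oplus M$ be a commutative $\Z_2$--graded ring with $A_0=R$ and $A_1=M$. We assume that $M$ is an MCM $R$--module and that the ideal $MM$ of $R$, generated by the products $xy$ with $x,y\in M$, is contained in $\m$.
\end{setting}

Then $A$ is a one-dimensional Cohen--Macaulay local ring with maximal ideal $\n=\m\oplus M$, total quotient ring $Q\oplus QM$, and canonical module $A^\vee$. The ring $E=\n:\n$ is graded, with
$$E_0=\{b\in B\mid bM\subseteq M\}\quad\text{and}\quad E_1\subseteq QM.$$
The canonical dual of $\n$ over $A$ is the graded $E$--module
$$L=\n^\vee=L_0\oplus L_1,\qquad L_0=\m^\vee,\quad L_1=M^\vee.$$
For $x\in M$, $g\in M^\vee$, and $h\in\m^\vee$, the product $xg$ is the element $g(x)$ of $K\subseteq\m^\vee$, and $xh\in M^\vee$ is the map $y\mapsto h(xy)$.

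By Lemma \ref{crit}, $A$ is almost Gorenstein if and only if $L\cong E$. A basis of $L$ cannot always be chosen homogeneous; compare \cite{EM} for the related problem over positively graded rings. The key to our argument is that it can be chosen homogeneous on each of two direct factors of $E$.

\begin{lem}\label{split}
Assume that $R$ is Henselian or that $MM$ is nilpotent. If $A$ is almost Gorenstein, then there are an idempotent $\eps\in E_0$ and elements $f\in\eps M^\vee$ and $h\in\eps'\m^\vee$ such that $L=E(f+h)$.
\end{lem}

\begin{proof}
The $E$--module $L$ is free of rank one, and $L^*=\Hom_E(L,E)$ is graded. For $i=0,1$ let $\fka_i$ be the ideal of $E_0$ generated by the elements $\varphi(z)$ with $\varphi\in L^*_i$ and $z\in L_i$. Taking the component of degree $0$ in an equation $\varphi(z)=1$, we get $\fka_0+\fka_1=E_0$. Since $L$ is free of rank one, we also have $\varphi(z)\psi(w)=\varphi(w)\psi(z)$ for all $\varphi,\psi\in L^*$ and $z,w\in L$. Therefore
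$$\fka_0\fka_1\subseteq E_1E_1\subseteq Q\cdot MM.$$

We claim that there is an idempotent $\eps\in\fka_1$ with $\eps'\in\fka_0$. If $R$ is Henselian, then $E_0$ is a finite product of local rings, in each of which $\fka_0$ or $\fka_1$ becomes the unit ideal, and the claim follows. Suppose that $MM$ is nilpotent. Write $1=a_0+a_1$ with $a_i\in\fka_i$ and choose $n>0$ with $(a_0a_1)^n=0$. Then $1=ua_0^n+va_1^n$ for some $u,v\in E_0$, and we may take $\eps=va_1^n$.

Let $N$ be a maximal ideal of the semilocal ring $E_0$. Put $i=1$ if $\eps\notin N$, and $i=0$ otherwise. Then $\fka_i\not\subseteq N$, so that $\varphi_N(z_N)\notin N$ for some $z_N\in L_i$ and $\varphi_N\in L_i^*$. Choose $c_N\in E_0\setminus N$ lying in all the other maximal ideals, and set
$$f=\eps\sum_{N\not\ni\eps}c_Nz_N,\qquad h=\eps'\sum_{N\ni\eps}c_Nz_N.$$
If $\eps\notin N$, then $\eps\varphi_N(f+h)=\varphi_N(f)\in E_0\setminus N$. If $\eps\in N$, then $\eps'\varphi_N(f+h)=\varphi_N(h)\in E_0\setminus N$. Hence the ideal $\{\varphi(f+h)\mid\varphi\in L^*\}$ of $E$ contains $1$, and so $f+h$ generates $L$.
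\end{proof}

\begin{thm}\label{main}
In Setting \ref{set}, assume that $R$ is Henselian or that $MM$ is nilpotent. Then the following are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $A$ is almost Gorenstein.
\item There is an idempotent $\eps\in B$ with $\eps M\subseteq M$ such that $U=\eps M$ and $V=\eps'M$ satisfy the two conditions below.
\begin{enumerate}[{\rm (a)}]
\item $U\cong D^\vee$ for a ring $D$ between $\eps R$ and $\eps B$, and $U\cdot\m^\vee\subseteq\m U^\vee$.
\item $\eps'R$ is almost Gorenstein, $BV=V$, and $\m\Hom_R(V,\m)\subseteq\lambda(V)$, where $\lambda:V\to\Hom_R(V,\m)$ is defined by $\lambda(x)(y)=xy$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas \ref{crit} and \ref{split}, condition (1) holds if and only if $\n L=\n(f+h)$ for some idempotent $\eps\in E_0$ and some $f\in\eps M^\vee=U^\vee$ and $h\in\eps'\m^\vee$. Since $\n=\eps\n\oplus\eps'\n$, we have $\n(f+h)=\n f\oplus\n h$. We decompose the equality $\n L=\n f\oplus\n h$ by means of $\eps$ and the grading, and find it equivalent to the four equalities
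\begin{align*}
\m U^\vee+U\cdot\m^\vee&=\m f,\tag{a1}\\
\m\cdot\eps\m^\vee+U\cdot U^\vee&=f(U),\tag{a2}\\
\m\cdot\eps'\m^\vee+V\cdot V^\vee&=\m h,\tag{b1}\\
\m V^\vee+V\cdot\m^\vee&=Vh.\tag{b2}
\end{align*}
It therefore suffices to fix $\eps$ and prove two claims.

\begin{claim}
Some $f\in U^\vee$ satisfies {\rm (a1)} and {\rm (a2)} if and only if {\rm (a)} holds.
\end{claim}

\begin{proof}[Proof of Claim 1]
Assume (a1) and (a2). By (a2) the map $f:QU\to\eps QK$ is surjective, so that $f$ has zero annihilator in $\eps Q$. By (a1) we have $\m U^\vee=\m f$ and $U\cdot\m^\vee\subseteq\m U^\vee$. In particular $QU^\vee=\eps Qf$, and we may write $U^\vee=Df$ for an $R$--module $D$ with $\eps R\subseteq D\subseteq\eps Q$. Since $\m D=\eps\m$, we get $D\subseteq\eps B$.

It remains to see that $D$ is a ring. The $Q$--modules $QU$, $QU^\vee\cong\eps Q$, and $\eps QK$ have the same length, so that $f:QU\to\eps QK$ is bijective. For $\delta\in D$ and $x\in U$, equality (a2) gives
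$$f(\delta x)=(\delta f)(x)\in U\cdot U^\vee\subseteq f(U).$$
Hence $\delta U\subseteq U$. Consequently $\delta U^\vee\subseteq U^\vee$, that is, $\delta D\subseteq D$.

Conversely, assume (a) and let $f$ be a $D$--basis of $U^\vee\cong D$. Since $\m D=\eps\m$, we have $\m U^\vee=\m f$, and (a1) follows. As $U$ is a $D$--module, $U\cdot U^\vee=f(DU)=f(U)$. Let $a\in\m$ and $u\in\eps\m^\vee$. Because $aD\subseteq\m$, the rule $\delta f\mapsto u(a\delta)$ defines an $R$--linear map $U^\vee\to K$. This map is the evaluation at some $x\in U$, and then $f(x)=u(a\eps)=au$. Thus $\m\cdot\eps\m^\vee\subseteq f(U)$, which proves (a2).
\end{proof}

\begin{claim}
Some $h\in\eps'\m^\vee$ satisfies {\rm (b1)} and {\rm (b2)} if and only if {\rm (b)} holds.
\end{claim}

\begin{proof}[Proof of Claim 2]
We may assume $\eps'\ne0$. Suppose that $h$ satisfies (b1). Then $\m\cdot\eps'\m^\vee=\m h$, so that by Lemma \ref{crit} the ring $\eps'R$ is almost Gorenstein and $h$ is an $\eps'B$--basis of $\eps'\m^\vee$. Moreover every $g\in V^\vee$ takes its values in the $B$--module $\m h\subseteq K$. Hence $BV^\vee=V^\vee$, and so $BV=V$.

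Thus, for either implication, we may assume that $BV=V$ and that $h$ is an $\eps'B$--basis of $\eps'\m^\vee$. We show that
$$\Phi:\Hom_R(V,\m)\to V^\vee,\qquad u\mapsto h\circ u,$$
is bijective. Each $u$ takes its values in $\eps'\m$, on which $h$ is injective; hence $\Phi$ is injective. Let $g\in V^\vee$ and $x\in V$. The $R$--linear map $(\eps'\m)^\vee=\eps'Bh\to K$ given by $bh\mapsto g(bx)$ is the evaluation at some $a\in\eps'\m$, and then $g(x)=h(a)$. Therefore $g(V)\subseteq h(\eps'\m)=\m h$. This shows that $\Phi$ is surjective, and also that (b1) holds.

Finally, $V\cdot\m^\vee=V\cdot Bh=Vh=\Phi(\lambda(V))$. So (b2) says that $\m V^\vee\subseteq\Phi(\lambda(V))$, which is the inclusion $\m\Hom_R(V,\m)\subseteq\lambda(V)$.
\end{proof}

The theorem follows from Claims 1 and 2.
\end{proof}

For fractional ideals the conditions become explicit.

\begin{cor}\label{frac}
Let $R$ be Henselian with $\m$ indecomposable, and assume that $K\subseteq Q$. Let $I$ be a fractional ideal with $QI=Q$, let $b\in\m:I^2$, and put $A=R\oplus I\tau\subseteq Q[\tau]/(\tau^2-b)$. Then $A$ is almost Gorenstein if and only if one of the following holds.
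\begin{enumerate}[{\rm (1)}]
\item $I=c(K:D)$ and $bc^2(K:\m)^2\subseteq D$, for some unit $c$ of $Q$ and some ring $D$ between $R$ and $B$.
\item $R$ is almost Gorenstein, $BI=I$, and $\m(\m:I)\subseteq bI$.
\end{enumerate}
\end{cor}

\begin{proof}
The only idempotents of $B$ are $0$ and $1$. For $\eps=0$, Theorem \ref{main} gives (2). For $\eps=1$, it requires $K:I=c^{-1}D$ and $bI(K:\m)\subseteq c^{-1}\m$. Since $\m=K:(K:\m)$, the latter inclusion means that $bc^2(K:\m)^2\subseteq K:(K:D)=D$.
\end{proof}

\begin{ex}
Let $k$ be a field, $R=k[[t^3,t^4,t^5]]$, $I=k[[t^2,t^3]]$, and $b=t^n$ with $n\ge3$. Here $K=R+Rt$ and $K:\m=B=k[[t]]$, so that $BI\ne I$. In Corollary \ref{frac} (1) we must take $D=I$ and, up to a unit of $D$, $c=t^{-1}$. Hence $A$ is almost Gorenstein if and only if $n\ge4$. For $n=3$ and $n=5$ the ring $A$ is $k[[s^3,s^7,s^8]]$ and $k[[s^5,s^6,s^8,s^9]]$ respectively, where $s^2=t$.
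\end{ex}

\begin{rem}\label{IKrem}
Let $R$ be complete and $A=R\oplus\m\tau$ with $\tau^2=b\in\m:\m^2$. In condition (a) the ring $D\cong\eps\m^\vee$ is a $B$--module, whence $D=\eps B$. Thus (a) says that $\eps R$ is almost Gorenstein and $\eps b\in B$, while (b) says that $\eps'R$ is almost Gorenstein and $\eps'\m\subseteq b\eps'\m$. Therefore $A$ is almost Gorenstein if and only if so is $R$ and each local factor of $B$ contains the corresponding component of $b$ or its inverse. The latter condition means that the $B$--module $B+bB$ is invertible, and we recover \cite[Theorem 1.2]{IK}.
\end{rem}

\section{Idealizations of dimension one}

We now specialize to $MM=(0)$. In this section $d=1$, and the residue class field is still arbitrary.

\begin{thm}\label{ideal1}
For an MCM $R$--module $M\ne(0)$ the following are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $R\ltimes M$ is almost Gorenstein.
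\item There are a non-zero idempotent $\eps\in B$ and a ring $D$ between $\eps R$ and $\eps B$ such that $M\cong D^\vee$ and $\eps'R$ is almost Gorenstein.
\end{enumerate}
In this situation $\Ann_RM=\eps'\m$ and $D=\{\delta\in\eps Q\mid\delta M\subseteq M\}$, so that the pair $(\eps,D)$ is determined by the isomorphism class of $M$.
\end{thm}

\begin{proof}
We apply Theorem \ref{main}. Here $U\cdot\m^\vee=(0)$ and $\lambda=0$. The inclusion in (b) therefore says that the torsion-free module $\Hom_R(V,\m)$ vanishes. This happens only for $V=(0)$, because a non-zero MCM module has an associated prime of $\m$ in its support. Hence (1) and (2) are equivalent. The last assertions hold with $D$ in place of $M$, and so they hold for $M\cong D^\vee$.
\end{proof}

The case $\eps=1$ is that of faithful modules. It is \cite[Theorem 6.3]{GMP}, and its formulation by intermediate rings is in \cite[Corollary 2.4]{BDS}.

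\begin{ex}
Let $R=k[[X_1,\dots,X_n]]/(X_iX_j\mid i<j)$, where $k$ is a field and $n\ge2$. Then $B=\prod_ik[[X_i]]$, and $R$ is almost Gorenstein by \cite[Corollary 3.12]{GMP}. So is every $\eps'R$, by Corollary \ref{fiber}. A pair $(\eps,D)$ amounts to a non-empty set $S\subseteq\{1,\dots,n\}$ and a $k$--subalgebra of $k^S$, that is, a partition of $S$. Let $\beta_n$ be the $n$-th Bell number. Then exactly $\beta_{n+1}-1$ isomorphism classes of non-zero modules have almost Gorenstein idealization, and $\beta_n$ of them are faithful.
\end{ex}

We turn to syzygy modules. The information on the map $g$ in the next result will be needed in Section 5.

\begin{prop}\label{embed}
Assume that $R/\m$ is infinite, and let $M$, $\eps$, and $D$ be as in Theorem \ref{ideal1} {\rm (2)}. Let $(g_1,\dots,g_n):M\to R^n$ be an injective map with MCM cokernel. Then $R$ is almost Gorenstein, and there is an injective $R$--linear combination $g$ of $g_1,\dots,g_n$ for which one of the following holds.
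\begin{enumerate}[{\rm (1)}]
\item $D=\eps B$ and $g(M)=\eps\m$.
\item $D=R$, $g(M)=R$, and $R$ is Gorenstein.
\end{enumerate}
\end{prop}

\begin{proof}
The injective $Q$--module $QM\cong\eps QK$ embeds in $Q^n$ and is therefore projective. Hence $\eps Q$ is a Gorenstein ring, and we may identify $\eps QK$ with $\eps Q$. We also identify $M^\vee$ with $D$. Then $g_i^\vee:K\to D$ has the form $z\mapsto c_i\eps z$ with $c_i\in\eps Q$. Since the cokernel of $M\to R^n$ is MCM, the dual map $K^n\to D$ is surjective, that is, $\sum_ic_i\eps K=D$.

For each maximal ideal $N$ of $D$, the vectors $(u_i)\in R^n$ with $(\sum u_ic_i)\eps K\subseteq N$ thus form a proper submodule of $R^n$. As $R/\m$ is infinite, some $(u_i)$ avoids these finitely many submodules. Put $g=\sum u_ig_i$ and $c=\sum u_ic_i$. Then $cD\cdot\eps K=D$, so that $c$ is a unit of $\eps Q$. After changing the identification of $\eps QK$ with $\eps Q$, we may assume that $c=\eps$. Now
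$$\eps K\subseteq D,\qquad D\cdot\eps K=D,\qquad g^\vee(z)=\eps z\quad(z\in K).$$

Suppose $\eps\ne1$. Since $R/\eps\m\cong\eps'R$ is MCM, the restriction $K\to(\eps\m)^\vee$ is surjective. Hence $\eps K=\eps\m^\vee$. This is a $B$--module, and therefore $\eps\m^\vee=D\cdot\eps K=D$.

Suppose $\eps=1$. Then $\m D=\m DK=\m K\subseteq K$, so that $K\subseteq D\subseteq\m^\vee$. If $D=K$, then $g^\vee$ is bijective and $D=D:D=K:K=R$, which gives (2). Otherwise $D=\m^\vee$.

So, unless (2) holds, we have $D=\eps\m^\vee$, and $g^\vee$ is the dual of the inclusion $\eps\m\subseteq R$. Hence $g$ maps $M$ isomorphically onto $\eps\m$. As $D$ is a $B$--module containing $\eps$, we get $D=\eps B$. Thus $\eps R$ is almost Gorenstein, and so is $R$, by Corollary \ref{fiber}.
\end{proof}

Notice that $\Hom_R(X,R)\in\OCM(R)$ for every finitely generated module $X$, since it is a second syzygy and $d=1$. In particular the next theorem applies to all reflexive modules.

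\begin{thm}\label{syz1}
For $(0)\ne M\in\OCM(R)$ the following are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $R\ltimes M$ is almost Gorenstein.
\item Either $R$ is almost Gorenstein and $M$ is isomorphic to a direct summand of $\m$, or $R$ is Gorenstein and $M\cong R$.
\end{enumerate}
\end{thm}

\begin{proof}
If $R$ is almost Gorenstein, then by Corollary \ref{fiber} every idempotent $\eps\in B$ has $\eps\m\cong(\eps B)^\vee$ and $\eps'R$ almost Gorenstein. Hence (2) $\Rightarrow$ (1) follows from Theorem \ref{ideal1}.

Assume (1) and write $M\cong D^\vee$ as in Theorem \ref{ideal1}. It suffices to show that $R$ is almost Gorenstein and $D=\eps B$, or that $R$ is Gorenstein and $D=R$. By \cite[Proposition 3.3]{GMP} this can be checked after the faithfully flat extension $R\to R[T]_{\m R[T]}$, which preserves the hypotheses. There it is Proposition \ref{embed}.
\end{proof}

\begin{rem}
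The modules $\m$ and $B$ belong to $\OCM(R)$: either they are free, or $\m=R:B$ and $B=R:\m$. For $M=\m$, Theorem \ref{syz1} is \cite[Theorem 6.5]{GMP}. Let $M=B$. By Theorem \ref{ideal1}, $R\ltimes B$ is almost Gorenstein if and only if $B\cong B^\vee$, that is, $B$ is Gorenstein. By Theorem \ref{syz1}, this happens if and only if $R$ is almost Gorenstein and $B\cong\m$ (if $B\cong R$, then $R$ is a discrete valuation ring). Since $B\cong\m$ is equivalent to $v(R)=e(R)$, we obtain \cite[Theorem 5.1]{GMP} as well.
\end{rem}

The descent from $A$ to $R$ does not depend on the multiplication.

\begin{cor}\label{descent}
In Setting \ref{set}, assume that $M\in\OCM(R)$. If $A$ is almost Gorenstein, then so is $R$.
\end{cor}

\begin{proof}
We may assume that $R$ is complete. Take $\eps$ and $U$ as in Theorem \ref{main}. If $\eps=0$, then $R$ is almost Gorenstein by (b). Otherwise $R\ltimes U$ is almost Gorenstein by Theorem \ref{ideal1}. The direct summand $U$ of $M$ belongs to $\OCM(R)$, and Theorem \ref{syz1} applies.
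\end{proof}

\section{Idealizations of higher dimension}

In this section $d\ge1$ is arbitrary and $R/\m$ is infinite. Following the method of \cite[Section 6]{GTT} and \cite{GK}, we cut down to dimension one.

The letter $\q$ always denotes an ideal generated by a subsystem of parameters $a_1,\dots,a_{d-1}$ of $R$, and a bar denotes $R/\q\otimes_R*$, except that $\bar\m=\m/\q$. We put $\bar B=\bar\m:\bar\m$. For an MCM module $X$, the reduction of $X^\vee$ is the canonical dual of $\bar X$ over $\bar R$, which we write $\bar X^\vee$.

A statement holds for \emph{general} $\q$ if it holds whenever the image of $(a_1,\dots,a_{d-1})$ lies in a certain non-empty Zariski open subset of $(\m/\m^2)^{d-1}$. Finitely many such statements hold simultaneously for general $\q$. If $\dim R/\fka=d-1$, then a general $\q$ generates a reduction of $\m/\fka$, because $d-1$ general linear forms are a system of parameters of the associated graded ring of $R/\fka$.

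\begin{lem}\label{cut}
Let $A=R\oplus M$ be a commutative $\Z_2$--graded ring such that $M$ is MCM and $MM$ lies in the integral closure of $\m^2$. Then the following are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $A$ is almost Gorenstein.
\item $\bar A$ is almost Gorenstein for general $\q$.
\item $\bar A$ is almost Gorenstein for some $\q$.
\end{enumerate}
\end{lem}

\begin{proof}
(2) $\Rightarrow$ (3) is clear, and (3) $\Rightarrow$ (1) holds because the almost Gorenstein property lifts modulo non-zerodivisors (\cite[Theorem 3.7 (1)]{GTT}).

(1) $\Rightarrow$ (2) We may assume that $d\ge2$ and that $A$ is not Gorenstein. Choose an exact sequence $0\to A\to A^\vee\to C\to0$ with $C$ an Ulrich $A$--module; it has dimension $d-1$ (\cite[Lemma 3.1]{GTT}). By hypothesis $\m A$ is a reduction of $\n=\m\oplus M$. Hence a general $\q$ generates a reduction of $\n$ modulo $\Ann_AC$. Then $a_1,\dots,a_{d-1}$ is $C$--regular and $\n C=\q C$ (\cite[Proposition 2.2 (2)]{GTT}). So the sequence stays exact modulo $\q$, and $\n\bar C=(0)$.
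\end{proof}

Thus Theorem \ref{main} decides the almost Gorenstein property of all these rings $A$, and Corollary \ref{descent} extends to them. For idealizations, Lemma \ref{cut} and Theorem \ref{ideal1} give the following.

\begin{thm}\label{ideald}
For an MCM $R$--module $M\ne(0)$ the following are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $R\ltimes M$ is almost Gorenstein.
\item For some $\q$, or equivalently for general $\q$, there are a non-zero idempotent $\eps\in\bar B$ and a ring $D$ between $\eps\bar R$ and $\eps\bar B$ such that $\bar M\cong\Hom_{\bar R}(D,\bar K)$ and $\eps'\bar R$ is almost Gorenstein.
\end{enumerate}
\end{thm}

We next remove $\q$ from the criterion in two situations. We need a standard lifting property.

\begin{lem}\label{lift}
Let $g:X\to Y$ be a homomorphism of MCM modules such that $\bar g$ is injective. Then $g$ is injective, and either $g$ is surjective or $a_1,\dots,a_{d-1}$ is a regular sequence on its cokernel.
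\end{lem}

\begin{proof}
Let $a\in\m$ be regular on $X$ and $Y$, and suppose that $X/aX\to Y/aY$ is injective. If $g(x)=ay$, then $x=ax'$ and $y=g(x')$ for some $x'\in X$. Hence $a$ is a non-zerodivisor on the cokernel, and $\ker g=a\ker g$, so that $\ker g=(0)$. Apply this to $a_{d-1},\dots,a_1$ in turn.
\end{proof}

\begin{thm}\label{syzd}
For $(0)\ne M\in\OCM(R)$ the following are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $R\ltimes M$ is almost Gorenstein.
\item $R$ is almost Gorenstein and one of the following holds.
\begin{enumerate}[{\rm (i)}]
\item $R$ is Gorenstein and $M\cong R$.
\item $M\cong\p$, where $R/\p$ is a regular local ring of dimension $d-1$.
\item $M\cong I$, where $R/I$ is a Cohen--Macaulay ring of dimension $d$ and $I^\vee/If$ is an Ulrich module of dimension $d-1$ for some $f\in I^\vee$.
\end{enumerate}
\end{enumerate}
If these conditions hold with {\rm (iii)}, then for general $\q$ we have $\bar I=\eps\bar\m$ with an idempotent $\eps\ne0,1$ of $\bar B$.
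\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) Choose $\q$ so that $\bar R\ltimes\bar M$ is almost Gorenstein. An exact sequence $0\to M\to R^n\to X\to0$ with $X$ MCM stays exact modulo $\q$, and we apply Proposition \ref{embed} to its reduction. We find that $\bar R$, and hence $R$, is almost Gorenstein. We also obtain a map $g:M\to R$, a linear combination of the components of $M\to R^n$, such that $\bar g$ is injective with image $\bar R$ or $\eps\bar\m$. By Lemma \ref{lift}, $M\cong I:=g(M)$.

If $I\bar R=\bar R$, then $I=R$ and $\bar R$ is Gorenstein, which gives (i). Otherwise $a_1,\dots,a_{d-1}$ is regular on $R/I$, and $R/(I+\q)=\bar R/\eps\bar\m$. If $\eps=1$, this ring is a field, and we get (ii).

Let $\eps\ne1$. Then $R/(I+\q)\cong\eps'\bar R$, so that $R/I$ is Cohen--Macaulay of dimension $d$. We have $\bar I=\eps\bar\m$, and by Corollary \ref{fiber} there is $f\in I^\vee$ whose image is an $\eps\bar B$--basis of $\bar I^\vee$. The map $I\to I^\vee$, $a\mapsto af$, then reduces to the inclusion $\eps\bar\m\subsetneq\eps\bar B$. Let $W$ be its cokernel. By Lemma \ref{lift} the sequence $a_1,\dots,a_{d-1}$ is $W$--regular, and $\bar W$ is a non-zero module killed by $\m$. Hence $W$ is Cohen--Macaulay of dimension $d-1$ with $\m W=\q W$, so that it is an Ulrich module (\cite[Proposition 2.2 (2)]{GTT}).

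(2) $\Rightarrow$ (1) In case (i) the ring $R\ltimes M$ is Gorenstein. In the other cases let $\q$ be general, so that $\bar R$ is almost Gorenstein by Lemma \ref{cut}. By that lemma and Theorem \ref{syz1}, it is enough to show that $\bar M$ is isomorphic to a direct summand of $\bar\m$.

In case (ii) the elements $a_i$ form a regular system of parameters of $R/\p$. Hence $\p/\q\p\cong\p\bar R=\bar\m$.

In case (iii) the module $\bar I$ is a non-zero proper ideal of $\bar R$, since $R/I$ is MCM. The Ulrich module $W=I^\vee/If$ satisfies $\m W=\q W$, whence
$$\bar\m\,\bar I^\vee\subseteq\bar I\,\bar f.$$
Let $P$ be a minimal prime of $\bar R$. Then $(\bar I^\vee)_P=\bar I_P\bar f$. If $\bar I_P\ne\bar R_P$, Nakayama's lemma gives $(\bar I^\vee)_P=(0)$, so that $\bar I_P=(0)$. Hence $Q\bar I=\eps Q$ for an idempotent $\eps$ of the total quotient ring $Q$ of $\bar R$. The element $\bar f$ generates $Q\bar I^\vee\cong\eps Q\bar K$, so that its annihilator is $\eps'Q$. Now $\bar\m\bar f\subseteq\bar I\bar f$ yields $\eps\bar\m\subseteq\bar I$, while $\bar I=\eps\bar I\subseteq\eps\bar\m$. Therefore $\bar I=\eps\bar\m$ and $\eps\in\bar B$. Finally $\eps\ne0,1$, because $\bar I\ne(0)$ and $\dim\bar R/\bar I=1$.
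\end{proof}

Over a Gorenstein ring we obtain a complete list. The faithful case is \cite[Corollary 6.2]{GTT}. Case (iii) was found in \cite{GK} under the assumption that $M$ is an ideal with Cohen--Macaulay quotient of dimension $d$; what is new is that no other module occurs.

\begin{cor}\label{gor}
Let $R$ be Gorenstein and let $M\ne(0)$ be an MCM $R$--module. Then $R\ltimes M$ is almost Gorenstein if and only if one of the following holds.
\begin{enumerate}[{\rm (i)}]
\item $M\cong R$.
\item $M\cong\p$, where $R/\p$ is a regular local ring of dimension $d-1$.
\item $M\cong xR$, where $x,y,z_1,\dots,z_{d-1}$ is a minimal system of generators of $\m$ with $xy=0$.
\end{enumerate}
In particular, for an ideal $I\ne(0)$ with $\dim R/I=d$, the ring $R\ltimes I$ is almost Gorenstein if and only if $I=axR$, with $x,y$ as in {\rm (iii)} and $a\in R\setminus yR$.
\end{cor}

\begin{proof}
Every MCM module lies in $\OCM(R)$, so that Theorem \ref{syzd} applies. Suppose that $M\cong I$ is as in its case (iii), and choose $\q$ with $\bar I=\eps\bar\m$ and $\eps\ne0,1$. We argue as in \cite{GK}. Since $\bar R$ is Gorenstein and not regular, $\ell(\bar B/\bar\m)=2$. Hence $\eps\bar B=\eps\bar R$ and $\eps'\bar B=\eps'\bar R$, so that both rings are discrete valuation rings (\cite[Lemma 3.15]{GMP}). In particular $\bar I$ is cyclic, say $I=xR$. Put $J=\Ann_Rx$. As $R/J\cong I$ is MCM, we get $\bar J=\Ann_{\bar R}\bar I=\eps'\bar\m$, which is cyclic too, say $J=yR$. Then $xy=0$ and $\m=(x,y)+\q$. These $d+1$ generators are minimal, because $R$ is not a domain.

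Conversely, assume (iii). The completion of $R$ is $S/(F)$, where $S$ is a regular local ring of dimension $d+1$ and $F$ has order at least $2$. Let $X,Y\in S$ lift $x,y$. Then $F$ divides $XY$, so that $(F)=(XY)$. Hence we may take $\q=(z_1,\dots,z_{d-1})$, and then $\bar\m=x\bar R\oplus y\bar R$ and $\bar M\cong x\bar R$. Thus $R\ltimes M$ is almost Gorenstein by Theorem \ref{syz1} and Lemma \ref{cut}.

For the last assertion, note that $I$ is not faithful, and that it is MCM if $R\ltimes I$ is almost Gorenstein. So only (iii) can occur. There $\Ann_Ry=xR$, and $\Ann_Rx=yR$ is a prime ideal. Hence the ideals isomorphic to $xR$ are exactly the ideals $axR$ with $a\notin yR$.
\end{proof}

The second situation is the one where the decomposition of $\bar R$ lifts to a fiber product over a regular ring.

\begin{cor}\label{fibd}
Let $M\ne(0)$ be an MCM module with $J=\Ann_RM\ne(0)$, and put $I=\Ann_RJ$. Assume that $R/I$ and $R/J$ are Cohen--Macaulay. Then the following are equivalent.
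\begin{enumerate}[{\rm (1)}]
\item $R\ltimes M$ is almost Gorenstein.
\item $R/(I+J)$ is regular of dimension $d-1$, and the rings $R/I$ and $(R/J)\ltimes M$ are almost Gorenstein.
\end{enumerate}
In this situation $R$ is the fiber product of $R/I$ and $R/J$ over $R/(I+J)$.
\end{cor}

\begin{proof}
Each of $I$ and $J$ lies in a minimal prime, so that $R/I$ and $R/J$ are MCM.

(1) $\Rightarrow$ (2) The ring $R\ltimes M$ is Gorenstein at its minimal primes (\cite[Lemma 3.1]{GTT}). So by \cite{Re}, at each minimal prime $P$ of $R$ either $M_P=(0)$ or $M_P\cong K_P$. Accordingly $(I_P,J_P)$ is $((0),R_P)$ or $(R_P,(0))$. Hence $I\cap J=(0)$, and the exact sequence
$$0\to R\to R/I\oplus R/J\to R/(I+J)\to0$$
gives the last assertion as well as $\operatorname{depth}R/(I+J)\ge d-1$.

Take $\q$, $\eps$, and $D$ as in Theorem \ref{ideald}, and let $a\in\m$ be a parameter of $\bar R$. For an MCM module $X$ over $R$ or $\bar R$, let $e(X)$ be the multiplicity $\ell(X/(\q+aR)X)$. The associativity formula over $R$ and over $\bar R$ gives
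$$e(R/J)=e(M)=e(\bar M)=e(\eps\bar R),\qquad e(R/I)=e(R)-e(R/J)=e(\eps'\bar R).$$
A surjection between MCM $\bar R$--modules of equal multiplicity is bijective. Since $J$ kills $\bar M$, we have a surjection $\bar R/J\bar R\to\eps\bar R$, and so $J\bar R=\eps'\bar\m$. Since $IJ=(0)$, we then have a surjection $\bar R/I\bar R\to\eps'\bar R$, and so $\eps\ne1$ and $I\bar R=\eps\bar\m$. Thus $I+J+\q=\m$, whence $R/(I+J)$ is regular of dimension $d-1$. The rings $\eps'\bar R$ and $\eps\bar R\ltimes\bar M$ are almost Gorenstein, the latter by Theorem \ref{ideal1}. Lemma \ref{cut} now gives (2).

(2) $\Rightarrow$ (1) For general $\q$ we have $I\bar R+J\bar R=\bar\m$, and the rings $\bar R/I\bar R$ and $(\bar R/J\bar R)\ltimes\bar M$ are almost Gorenstein. The sum is direct, since $\bar\m$ kills $I\bar R\cap J\bar R$. So $\bar R/J\bar R=\eps\bar R$ and $\bar R/I\bar R=\eps'\bar R$ for an idempotent $\eps\in\bar B$. Theorem \ref{ideal1}, applied over $\eps\bar R$, attaches to $\bar M$ a pair $(\eps_1,D)$ with $(\eps-\eps_1)\bar R$ almost Gorenstein. By Corollary \ref{fiber} the ring $(1-\eps_1)\bar R$ is almost Gorenstein, and Theorem \ref{ideald} gives (1).
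\end{proof}

Our last example shows that the Cohen--Macaulay assumption in Corollary \ref{fibd}, which is automatic for $d=1$, cannot be dropped.

\begin{ex}\label{path}
Let $k$ be an infinite field and
$$R=k[[X_1,X_2,X_3,X_4]]/(X_1X_3,\,X_1X_4,\,X_2X_4),$$
a Cohen--Macaulay ring of dimension $2$. Let $x_i$ be the image of $X_i$ and put $M=(x_1,x_4)$. Then $R/M=k[[X_2,X_3]]$, so that $M\in\OCM(R)$. For $\q=(x_1+x_2+x_3+x_4)$ the ring $\bar R$ is that of three linearly independent lines, and it is almost Gorenstein. Each of $x_1$ and $x_4$ is non-zero on just one of the lines, so that $\bar M$ is a direct summand of $\bar\m$. Hence $R\ltimes M$ is almost Gorenstein. However, $J=(x_2x_3)$ and $I=M$, and the ring
$$R/(I+J)=k[[X_2,X_3]]/(X_2X_3)$$
is not regular.
\end{ex}

\end{document}
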